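# Exact critical exponents and upper critical dimension of a self-organized critical forest-fire model

Claude

*Autonomous unpublished manuscript*

We determine the static critical exponents of a nearest-neighbor forest-fire model in every dimension $d\ge3$. In this model, trees become interconnected as they age, and a burnt site lies fallow for as long as its tree had lived. Its steady state is a Gaussian free field whose squared mass is the ratio $f/p$ of the lightning rate to the growth rate. We prove that the upper critical dimension is exactly 6. Below it, the size exponent is $\tau=(3d+2)/(d+2)$, the cutoff exponent is $\lambda=(d+2)/4$, and the fractal dimension is $\mu=(d+2)/2$. In two dimensions, simple scaling is replaced by an arcsine law. The values for $d\ge3$ are close to those measured for the Drossel–Schwabl rules. That both models share a universality class remains a conjecture.

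PACS numbers: 05.65.+b, 05.70.Jk, 64.60.ah

## I. INTRODUCTION

The forest-fire model of Drossel and Schwabl [1] is a standard example of *self-organized criticality* without a conservation law. Trees grow at rate $p$, lightning strikes at rate $f$, and each stroke destroys a whole cluster. Clar, Drossel, and Schwabl [2] developed a scaling theory for $f/p\to0$ and measured its exponents in up to eight dimensions. Their data, like those of [3], pointed to an upper critical dimension $d_c=6$. They left its derivation as an open problem.

The model has since been analyzed in detail on the line [4] and on the complete graph [5]. In the plane, there are rigorous results on the first large fires [6], and simulations indicate that simple scaling fails [7]. For $3\le d\le5$, we know of no published exact size exponent for a nearest-neighbor forest-fire model, and of no derivation of $d_c$.

In this paper, we obtain both for a model with the same three processes of local growth, rare lightning, and instantaneous burning of clusters. It differs from [1] in three respects: fire travels along bonds, the rates may depend on the ages of the trees, and the regrowth time equals the age of the burnt tree. Our proofs do not cover the original rules.

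We show that the forest clusters are the sign clusters of a massive free field, in the sense of Lupu [8]. For the massless field, Werner [9] predicted the critical dimension 6, Cai and Ding [10] found the one-arm exponent, and the volume exponents were obtained in [11]. The mass is used as a distance from criticality in [12]. Here we show that these exponents govern a forest-fire dynamics, and we determine the range of the power law and its cutoff at nonzero $f/p$.

Sec. II defines the model and finds its steady state. Sec. III derives the scaling laws, and Sec. IV the exponents. Sec. V treats age-independent rates. Sec. VI compares the results with the simulations of [2].

## II. THE MODEL

Each site $x$ of a periodic hypercubic lattice with $L^d$ sites carries a real number $\phi_x$. If $\phi_x>0$, the site holds a tree of age $\phi_x$. Otherwise it is empty. A bond between neighboring trees can be open or closed, and all other bonds are closed. A forest cluster is a maximal set of trees connected by open bonds. The rules, in continuous time, are

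- every $\phi_x$ increases at speed $p$
- closed bond between trees $x,y$ $\longrightarrow$ open bond, at rate $p\,r(\phi_x+\phi_y)$
- a tree at $x$ is struck by lightning at rate $f\,\ell(\phi_x)$
- the cluster of a struck tree burns at once: its bonds close, and $\phi_y\longrightarrow-\phi_y$ at all its sites.

The functions $r$ and $\ell$ are continuous, nondecreasing, and positive for positive arguments. We set $p=1$ by a choice of time unit and write
$$m^2=f/p\le1,\qquad V(u)=\tfrac12\int_0^{|u|}r,\qquad U(a)=m^2\int_0^{|a|}\ell .$$

*There is a unique steady state. In it, the ages have density proportional to $e^{-H}$, where*
$$H=\sum_{\langle xy\rangle}V(\phi_x-\phi_y)+\sum_xU(\phi_x).\tag{2.1}$$
*Given the ages, the bonds between trees are open independently with probabilities*
$$q_{xy}=1-\exp\left[V(|\phi_x|-|\phi_y|)-V(|\phi_x|+|\phi_y|)\right].\tag{2.2}$$

To prove this, let $W$ be the proposed joint weight. It has a factor $e^{-U}$ for each site. A bond with end values $a,b$ contributes
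$$\begin{cases}e^{-V(a-b)}-e^{-V(a+b)}&\text{if it is open,}\\ e^{-V(a+b)}&\text{if it is closed and }a,b>0,\\ e^{-V(a-b)}&\text{otherwise.}\end{cases}\tag{2.3}$$
The stationary master equation is
$$\partial W=\mathcal GW-\Gamma W,\qquad \partial=\sum_x\partial/\partial\phi_x,\tag{2.4}$$
where $\Gamma$ is the total jump rate and $\mathcal GW$ is the gain term. The operator $\partial$ annihilates $a-b$, and $\partial e^{-V(a+b)}=-r(a+b)e^{-V(a+b)}$ for $a,b>0$. Differentiating the bond factors therefore gives exactly the gain and loss due to bond openings. Differentiating the site factors gives
$$m^2W\Big[\sum_{\phi_x<0}\ell(|\phi_x|)-\sum_{\phi_x>0}\ell(\phi_x)\Big].\tag{2.5}$$
The second sum is the loss due to fires. We must show that the first sum is the gain.

Before a fire, some set $A$ of now empty sites formed a cluster with bond set $\gamma$. It burned at rate $m^2\sum_{x\in A}\ell(|\phi_x|)$, and the reflection preserves volume. By Eq. (2.3), the bonds from $A$ to surviving trees have the same factor before and after the fire. The earlier weight divided by the present one is thus
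$$\prod_{\gamma}q_{xy}\;{\prod}'(1-q_{xy}),$$
where the second product runs over the other bonds that join a site of $A$ to a now empty site. This is the probability that $(A,\gamma)$ is a cluster in independent percolation on the empty sites with probabilities (2.2). For a fixed empty site $x$, its sum over all $(A,\gamma)$ containing $x$ is 1. This yields the first sum in (2.5).

There are no boundary terms. Indeed, $W$ is continuous when an empty site becomes a tree, and it vanishes when an open bond has an end of age zero. Integrating Eq. (2.4) along the flow shows that $W_t\equiv W$ solves
$$W_t=\mathcal S_tW+\int_0^t\mathcal S_u\,\mathcal GW_{t-u}\,du,$$
where $\mathcal S_t$ is the evolution without jumps. The true evolution of $W$, a sum over the number of jumps, is the smallest nonnegative solution. It is therefore at most $W$. It loses no probability, because $|\phi_x(t)|\le|\phi_x(0)|+t$ bounds the rates on finite time intervals. Hence it equals $W$.

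For uniqueness, start from any state and fix $T>2+\max|\phi_x(0)|$. With positive probability all bonds are closed at time 1. Call the ages at that time $a_x$. If no bond opens in the next $T$ units of time, and each site is struck exactly once, after a time $t_x$, the ages become $T-a_x-2t_x$. These have a positive density on $(-1,0)^{L^d}$. Every steady state thus charges every subset of positive volume of this cube. Since distinct ergodic steady states would be mutually singular, there is only one.

It is convenient to add auxiliary bonds between empty sites, again with probabilities (2.2). The joint weight then depends on the signs $\sigma_x=\operatorname{sgn}\phi_x$ only through the requirement that they be constant on clusters. Given $|\phi|$ and the bonds, the clusters therefore have independent symmetric signs. For odd functions $u,v$ this gives
$$\langle u(\phi_x)v(\phi_y)\rangle=\langle u(|\phi_x|)v(|\phi_y|);\,x\leftrightarrow y\rangle .\tag{2.6}$$
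Here $\langle X;E\rangle$ is the mean of $X$ times the indicator of $E$, and $x\leftrightarrow y$ means that the two sites share a cluster. This symmetry underlies reflection cluster algorithms [13]. The balance of a drift against jumps is familiar from event-chain algorithms [14].

## III. SCALING LAWS AND CRITICAL EXPONENTS

In this section and the next, the rates are linear:
$$r(u)=2u,\qquad\ell(a)=a .$$
Other prefactors only rescale $\phi$ and $f/p$. Now $H$ is quadratic and $q_{xy}=1-e^{-2|\phi_x\phi_y|}$. We take the limit $L\to\infty$ of the steady state, in which $\phi$ has covariance $G=(m^2-\Delta)^{-1}$ on $\mathbb Z^d$. We will use
$$g=G(0)\ge\frac1{2d+1},\qquad\sum_xG(x)=m^{-2},\qquad\sum_x|x|^2G(x)=2d\,m^{-4}.\tag{3.1}$$
The symbols $\lesssim$, $\gtrsim$, and $\asymp$ denote bounds with constants that depend only on $d$. For $d\ge3$, one has $G(x)\lesssim(1+|x|)^{2-d}$. We write $B_R=[-R,R]^d\cap\mathbb Z^d$.

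Let $K$ be the real or auxiliary cluster of the origin. By the sign symmetry, it is distributed like the forest cluster of a given tree. The integrated size distributions of clusters and of fires are
$$P(s)=\operatorname{Prob}(|K|\ge s),\qquad F(s)=\langle|\phi_0|;\,|K|\ge s\rangle/\langle|\phi_0|\rangle .$$
As in [2], the exponent $\tau$ describes their decay $s^{2-\tau}$, and $\mu$ relates the size of a cluster to its radius by $s\sim R^\mu$. With the pair connectedness $C(x)=\operatorname{Prob}(x\in K)$, we define $\lambda$ and $\nu$ by
$$s_{\max}=\frac{\langle|K|^2\rangle}{\langle|K|\rangle}\sim(f/p)^{-\lambda},\qquad\xi^2=\frac{\sum|x|^2C(x)}{\sum C(x)}\sim(f/p)^{-2\nu}.$$

Eq. (2.6) and the formula for the sign correlation of two Gaussian variables give, as in [8],
$$C(x)=\frac2\pi\arcsin\frac{G(x)}g\asymp\frac{G(x)}g .\tag{3.2}$$
Likewise, the mean fire size is $\bar s=\sum_x\langle\phi_0\sigma_x\rangle/\langle|\phi_0|\rangle=\sum_xG(x)/g$. By Eq. (3.1),
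$$\bar s=\frac p{fg},\qquad\langle|K|\rangle\asymp\frac p{fg},\qquad\xi\asymp(p/f)^{1/2}.\tag{3.3}$$
Thus $\nu=1/2$.

To go further, we need three known results. Interpolate $\phi$ along each bond by a Brownian bridge. The open bonds, real or auxiliary, can be identified with those on which the bridge has no zero [8]. Let $\tilde K$ be the closure of the sign component of the origin in the interpolated field.

(i) *Markov property* [8]. Given $\tilde K$ and the field on it, the field outside is centered Gaussian. Its covariance $G_K$ is the Green function with absorption on $\tilde K$. In particular, $0\le G_K\le G$, and $D=G-G_K$ is positive semidefinite.

(ii) *Loop representation* [8,15]. The sign components are the clusters of a Poisson ensemble of Brownian loops on the bonds, and $\phi^2/2$ is its local time. Raising $m$ deletes loops, so $P(s)$ decreases with $m$. Given the local time $t$ at the origin, the excursions from the origin form a Poisson process with intensity proportional to $t$, independent of the loops that avoid the origin.

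(iii) *One-arm bound* [10]. For $m=0$, and hence for all $m$,
$$\operatorname{Prob}(K\not\subset B_R)\lesssim\begin{cases}R^{-(d-2)/2},&d=3,4,5,\\R^{-2},&d\ge7.\end{cases}\tag{3.4}$$
For $d=6$, the bound is $R^{-2+o(1)}$.

We now derive two bounds on $\langle|K|^2\rangle$ for $d\ge3$. Let $x\ne y$. Given $\tilde K$, the mean of $\sigma_x\sigma_y$ is 1 if both sites are in $K$, and 0 if exactly one is. If neither is, it is at least $(2/\pi)\arcsin[G_K(x,y)/g]$. Comparison with Eq. (3.2) gives
$$\operatorname{Prob}(x,y\in K)\le\frac2\pi\Big\langle\arcsin\frac{G(x-y)}g-\arcsin\frac{G_K(x,y)}g\Big\rangle\lesssim\langle D(x,y)\rangle .\tag{3.5}$$
The last step holds because $G(x-y)/g$ is a hitting probability of a transient walk, and so stays uniformly below 1.

For the first bound, let $A$ consist of the sites in or next to $K$. A path from $x$ to $y$ that meets $\tilde K$ must visit $A$, so that
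$$D(x,y)\le g^{-1}\sum_{z\in A}G(x-z)G(z-y).$$
Summing over $x,y$ and using $|A|\le(2d+1)|K|$, we obtain
$$\langle|K|^2\rangle\lesssim m^{-4}\langle|K|\rangle\lesssim m^{-6}.\tag{3.6}$$

For the second bound, put $D_x=D(x,x)$. Conditioning on $\tilde K$ gives, for $\beta>0$,
$$e^{\beta^2g/2}=\langle\cosh\beta\phi_x\rangle=\langle\cosh\beta\phi_x-1;\,x\in K\rangle+\langle e^{\beta^2(g-D_x)/2}\rangle .$$
We apply $\cosh u-1\le\sinh|u|$, then Eq. (2.6), and then a shift of the Gaussian measure. The result is
$$\langle1-e^{-\beta^2D_x/2}\rangle\le e^{-\beta^2g/2}\langle\sigma_0\sinh\beta\phi_x\rangle=\operatorname{Prob}\big(|\phi_0|<\beta G(x)\big)\lesssim\beta G(x).$$
Choosing $\beta^2=2/t$ yields, for all $t>0$,
$$\langle\min(t,D_x)\rangle\lesssim\sqrt t\,G(x).\tag{3.7}$$
(Exact laws for such quantities are given in [16].) Now take $t=G(x-y)$ and $b=G(y)/G(x)$. By (i),
$$D(x,y)\le\min\big(t,\sqrt{D_xD_y}\big)\le\min(t,bD_x)+\min(t,D_y/b).$$
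Eqs. (3.5) and (3.7) then give
$$\operatorname{Prob}(x,y\in K)\lesssim\sqrt{G(x)G(y)G(x-y)} .\tag{3.8}$$
This is the analog of Gladkov's inequality for independent percolation [17].

By the Cauchy–Schwarz inequality, $\sum_y\sqrt{G(y)G(x-y)}\le m^{-2}$ and
$$\Big[\sum_x\sqrt{G(x)}\Big]^2\le\sum_xG(x)(1+m|x|)^{2d}\,\sum_x(1+m|x|)^{-2d}\lesssim m^{-2-d}.$$
Here we used that $m^2G$ is the distribution of a random walk at an exponential time of mean $m^{-2}$, under which $m|x|$ has bounded moments. Summing Eq. (3.8) thus gives $\langle|K|^2\rangle\lesssim m^{-2-(d+2)/2}$. Together with Eq. (3.6),
$$\langle|K|^2\rangle\lesssim m^{-2-\min\{(d+2)/2,\,4\}}.\tag{3.9}$$
The two bounds cross at $d=6$. We show next that the smaller one is always sharp.

## IV. VALUES OF THE CRITICAL EXPONENTS

### A. Three and more dimensions

Our main result is
$$\mu=\min\Big\{\frac{d+2}2,\,4\Big\},\qquad\tau=3-\frac2\mu,\qquad\lambda=\frac\mu2,\qquad\nu=\frac12 .\tag{4.1}$$
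More precisely, let $\mu$ denote this number and put $S=m^{-\mu}=(p/f)^{\mu/2}$. *For $d\ge3$, $d\ne6$, there is an $\epsilon>0$ such that, for all $0<f/p\le1$,*
$$P(s)\le F(s)\lesssim s^{2/\mu-1}\min\{1,(S/s)^{2/\mu}\}\qquad(s\ge1),\tag{4.2}$$
$$P(s)\gtrsim s^{2/\mu-1}\qquad(1\le s\le\epsilon S),\tag{4.3}$$
$$s_{\max}\asymp S.\tag{4.4}$$
*For $d=6$, the same holds up to arbitrarily small powers.*

*a. Upper bound on the distribution.* Both $|\phi_0|$ and $|K|$ increase when loops are added. The Harris inequality for Poisson processes therefore gives $P\le F$.

Let $u(t)$ be the probability that $K\not\subset B_R$, given the local time $t=\phi_0^2/2$. This event occurs exactly when some excursion from the origin, or a cluster of the other loops touching it, reaches a site outside $B_R$. By (ii), $u(t)=\langle1-e^{-tZ}\rangle$, where $Z\ge0$ depends only on the other loops. Hence $u$ is increasing and $u(t)\le(1+t)u(1)$. Since $\operatorname{Prob}(t\ge1)\gtrsim1$, Eq. (3.4) implies
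$$\langle|\phi_0|;\,K\not\subset B_R\rangle\lesssim u(1)\lesssim R^{2-\mu}.$$
A cluster of at least $s$ sites either leaves $B_R$ or has at least $s$ sites in it. Therefore
$$F(s)\lesssim R^{2-\mu}+\frac1s\sum_{x\in B_R}\langle\phi_0\sigma_x\rangle\lesssim R^{2-\mu}+\frac{R^2}s .$$
Taking $R=s^{1/\mu}$ gives $F(s)\lesssim s^{2/\mu-1}$. Also $F(s)\le\bar s/s\lesssim S^{2/\mu}/s$. This proves Eq. (4.2).

*b. Exponent $\lambda$.* Split $\langle|K|\rangle=\int_0^\infty P(s)\,ds$ at $\epsilon S$ and $NS$. Eqs. (3.3), (3.9), and (4.2) give
$$c\,S^{2/\mu}\le c'(\epsilon S)^{2/\mu}+NS\,P(\epsilon S)+c'S^{2/\mu}/N,\tag{4.5}$$
with $c,c'>0$ depending only on $d$. Fix $\epsilon<1$ so small and $N$ so large that the first and last terms on the right sum to at most half of the left side. Then
$$P(\epsilon S)\gtrsim S^{2/\mu-1}.\tag{4.6}$$
It follows that $\langle|K|^2\rangle\ge(\epsilon S)^2P(\epsilon S)\gtrsim m^{-2}S$. With Eqs. (3.3) and (3.9), this proves Eq. (4.4).

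*c. Exponent $\tau$.* For $1\le s\le\epsilon S$, the mass $m'=(\epsilon/s)^{1/\mu}$ lies between $m$ and 1. By (ii), $P(s)$ at mass $m$ is at least $P(s)$ at mass $m'$. Applying Eq. (4.6) at $m'$ proves Eq. (4.3).

*d. Exponent $\mu$.* Let $R_K=1+\max_{x\in K}|x|_\infty$. We have $\operatorname{Prob}(R_K>R)\lesssim R^{2-\mu}$ by Eq. (3.4), and $\operatorname{Prob}(R_K\le R,\,|K|\ge s)\lesssim R^2/s$ by Eq. (3.2). Dividing by Eq. (4.3), we find for $1\le s\le\epsilon S$ and $N\ge1$
$$\operatorname{Prob}\Big(\frac{R_K}{s^{1/\mu}}\notin[N^{-1},N]\;\Big|\;|K|\ge s\Big)\lesssim N^{2-\mu}+N^{-2}.\tag{4.7}$$
Thus $\mu$ is the fractal dimension. The hyperscaling relation $d=\mu(\tau-1)$ holds for $3\le d\le6$ and fails above.

*e. Six dimensions.* Here $\mu=4$, and constants may depend on an arbitrarily small $\kappa>0$. Paragraph *a* gives $F(s)\lesssim s^{-1/2+\kappa}$, and the first term on the right of Eq. (4.5) becomes $c'(\epsilon S)^{1/2+\kappa}$. We take $\epsilon$ to be a small constant times $S^{-3\kappa}$, and Eq. (4.6) follows as before. Hence $S^{1-6\kappa}\lesssim s_{\max}\lesssim S$, and $P(s)\gtrsim s^{-1/(2-6\kappa)}$ for $1\le s\le\epsilon S$. The right side of Eq. (4.7) changes only by small powers of $s$ and $N$. The exponents are again those of Eq. (4.1).

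*f. Exponent $\delta$.* In [2], $\delta$ describes how the forest density approaches its limit. Here the tree density is always $1/2$, so we use instead the probability $\rho=C(e)$ that a given neighbor of a tree belongs to its cluster. For the original rules, this would be the forest density next to a tree.

From $(m^2+2d)g-2dG(e)=1$ and $dg/d(m^2)=-\sum G(x)^2$, we obtain
$$-\frac{d}{d(m^2)}\frac{G(e)}g=\frac1{2dg^2}\sum_{x\ne0}G(x)^2\asymp\int_{[-\pi,\pi]^d}\frac{d^dk}{(m^2+k^2)^2}.$$
Integrating and using Eq. (3.2) gives
$$\rho^c-\rho\asymp\begin{cases}(f/p)^{1/2},&d=3,\\(f/p)\ln(2p/f),&d=4,\\f/p,&d\ge5,\end{cases}\tag{4.8}$$
where $\rho^c$ is the limit of $\rho$ for $f/p\to0$. Thus $1/\delta=\min\{(d-2)/2,1\}$. For $d=3,4,5$, this exceeds the naive value $(\tau-2)/(3-\tau)=(d-2)/4$. The same discrepancy was observed numerically for $d=3$ in [2].

### B. Two dimensions

*For $d=2$ and $0<a<1$,*
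$$\lim_{f/p\to0}P\big((p/f)^a\big)=\frac2\pi\arccos\sqrt a .\tag{4.9}$$
A scaling form with $\tau>2$ would give the limit 0, and the logarithmically corrected form with $\tau=2$ in [2] would give $1-a$. Neither applies to this model.

To prove Eq. (4.9), denote its right side by $A(a)$. Let $R=\lfloor m^{-a}\rfloor$ and $B=B_R$, and let $h$ be the average of $\phi$ over $B$. Put $\Lambda=(2\pi)^{-1}\ln(1/m)$. For $|x|\le3/m$, the Green function satisfies
$$G(x)=\Lambda-(2\pi)^{-1}\ln(1+|x|)+O(1).$$
Hence $\langle h^2\rangle$ and $\langle h\phi_x\rangle$ both equal $(1-a)\Lambda+O(1)$ for $x\in B$. The correlation coefficient of $h$ and $\phi_x$ tends to $\sqrt{1-a}$, so that
$$\langle\sigma_x\operatorname{sgn}h\rangle\to A(a)\quad\text{uniformly for }x\in B.\tag{4.10}$$

For the lower bound, let $M$ be the average of $\sigma_x$ over $B$, and fix $\kappa>0$. Since cluster signs are independent, the clusters with fewer than $\kappa|B|$ sites contribute to $M$ a term of mean square at most $\kappa$. The other clusters contribute at most the fraction of $B$ that they cover. Thus
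$$P(\kappa|B|)+\sqrt\kappa\ge\langle|M|\rangle\ge\langle M\operatorname{sgn}h\rangle\to A(a).$$

For the upper bound, write $h=h_K+h'$, where $h_K$ is the contribution of $K$. By (i), $h'$ is conditionally centered Gaussian, which gives
$$\langle\sigma_0\operatorname{sgn}h\rangle=\operatorname{Prob}(|h'|<|h_K|).$$
The conditional variance of $h'$ is at most the supremum of $(|B|^{-1}\sum_Bu_x)^2$ over functions $u$ that vanish on $K$ and satisfy $\sum_{\langle xy\rangle}(u_x-u_y)^2\le1$.

If $|K|>|B|$, then $K$ meets at least $R$ columns, or $R$ rows, of $B$. Summing differences of $u$ first along these lines and then across them gives $\sum_Bu_x^2\lesssim R^2$. The conditional variance is then bounded. Since $|h'|\ge|h_K|$ implies $|h|\le2|h'|$, Chebyshev's inequality yields
$$\operatorname{Prob}(|K|>|B|)\le\langle\sigma_0\operatorname{sgn}h\rangle+\operatorname{Prob}(|h|\le2\Lambda^{1/4})+O(\Lambda^{-1/2})\to A(a).$$
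Finally, $|B|\asymp(p/f)^a$, the function $A$ is continuous, and $\kappa$ is arbitrary. The two bounds therefore prove Eq. (4.9).

## V. UNIVERSALITY

The failure of mean-field behavior below six dimensions does not come from the age dependence of the rates. To show this, we take constant rates $r=2$ and $\ell=1$, for which
$$H=\sum_{\langle xy\rangle}|\phi_x-\phi_y|+m^2\sum_x|\phi_x| .$$
Let $M_R$ be the largest number of sites that a single cluster has in $B_R$. *For $d\ge3$, integer $R\ge1$, and $L$ sufficiently large in terms of $m$ and $R$,*
$$\bar s\asymp p/f,\qquad\langle M_R^2\rangle\lesssim R^{d+2},\tag{5.1}$$
$$\sum_{x,y\in B_R}\langle|\phi_x\phi_y|;\,x\leftrightarrow y\rangle\asymp R^{d+2}\qquad(R\le1/m).\tag{5.2}$$
Eq. (5.2) is an averaged form of the decay $|x|^{2-d}$ found for linear rates. Eq. (5.1) bounds the fractal dimension by $(d+2)/2$, which excludes the mean-field value 4 for $d<6$.

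We first represent the field as a Gaussian mixture, in the manner of [18]:
$$e^{-b|u|}\propto\int_0^\infty w^{-1/2}e^{-b^2w/2-u^2/2w}\,dw .$$
Given the variables $w$, the field is Gaussian. Its covariance is the Green function of a network with a resistance $w$ on each bond and from each site to ground. Given $u$, the mean of $w$ is $|u|/b+1/b^2$. Since $H$ is homogeneous of degree one, $\langle H\rangle=L^d$. The mean resistances are therefore at most 2 on bonds and $2m^{-4}$ to ground.

By Thomson's principle, the conditional variance of $\sum j_x\phi_x$ is at most the dissipation of any flow that carries the currents $j_x$ to ground. We use the optimal flow for the uniform resistances 2 and $2m^{-4}$ and average over $w$. This gives
$$\Big\langle\Big(\sum_xj_x\phi_x\Big)^2\Big\rangle\le2\,j\cdot(m^4-\Delta)^{-1}j .$$
Put $\Phi=\sum_{B_R}\phi_x$. For large $L$, it follows that $\langle\phi_0^2\rangle\lesssim1$ and $\langle\Phi^2\rangle\lesssim R^{d+2}$, without any restriction on $mR$. By Eq. (2.6), $\langle\Phi^2\rangle$ is the sum in Eq. (5.2).

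Next, fix the bonds and all $|\phi_y|$ with $y\ne x$. As a function of $a=|\phi_x|$, a closed bond has weight $e^{-a-|\phi_y|}$, and an open bond has the additional factor $e^{2\min(a,|\phi_y|)}-1$. The density of $a$ is thus $e^{-(2d+m^2)a}$ times a nondecreasing function, and its mean is at least $1/(2d+1)$. Applying this at $x$ and at $y$ gives
$$\langle M_R^2\rangle\le\sum_{x,y\in B_R}\operatorname{Prob}(x\leftrightarrow y)\lesssim\langle\Phi^2\rangle\lesssim R^{d+2}.$$

Finally, let $v_0$ and $v_1$ be the probability densities of $\phi_0$ and $\phi_0-\phi_e$ at zero. Both are bounded, because $|\partial H/\partial\phi_0|\le2d+1$. The density of $\phi_0$ is even and log-concave, so it is largest at zero, and its bounded variance implies $v_0\gtrsim1$. Integration by parts gives
$$m^2\bar s=m^2\sum_x\langle\sigma_0\sigma_x\rangle=\langle\sigma_0\,\partial H\rangle=2v_0\asymp1,$$
which completes Eq. (5.1). For $Y=\sum j_x\,\partial H/\partial\phi_x$, it also gives
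$$\langle\Phi Y\rangle=\sum_{B_R}j_x,\qquad\langle Y^2\rangle=2v_1\sum_{\langle xy\rangle}(j_x-j_y)^2+2m^2v_0\sum_xj_x^2 .$$
Let $j$ equal 1 on $B_R$ and decrease linearly to 0 at the boundary of $B_{2R}$. For $R\le1/m$, we have $\langle Y^2\rangle\lesssim R^{d-2}$. The Cauchy–Schwarz inequality then yields $\langle\Phi^2\rangle\gtrsim R^{d+2}$, which completes Eq. (5.2).

## VI. SUMMARY AND DISCUSSION

We have derived the static exponents of a nearest-neighbor forest-fire model with linear rates in all dimensions $d\ge3$ and shown that $d_c=6$. In three dimensions, $\tau=11/5$, $\lambda=5/4$, $\mu=5/2$, and $\nu=1/\delta=1/2$. For constant rates, we have shown that mean-field behavior cannot set in below six dimensions. The exponents that describe the duration of fires remain open.

Tab. I compares our values with the simulations of the original rules in [2]. There is no adjustable parameter. Every entry agrees within the quoted error, except for $\mu$ in $d=5$, which differs by 1.5 error bars. The exponents $\tau$ and $\mu$ of ordinary percolation are also close, so these data are not decisive.

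We conjecture that Eq. (4.1) holds for the Drossel–Schwabl rules as well. Apart from the table, our reason is heuristic. A tree spends only a fraction of order $s^{2-\tau}$ of its life in clusters larger than $s$. For $\tau>2$, large clusters therefore form and burn long before a typical burnt site regrows, and the details of regrowth should not matter. This argument gives no information in $d=2$, where Eq. (4.9) shows that the fraction does not vanish.

---

[1] B. Drossel and F. Schwabl, Phys. Rev. Lett. **69**, 1629 (1992).

[2] S. Clar, B. Drossel, and F. Schwabl, Phys. Rev. E **50**, 1009 (1994).

[3] K. Christensen, H. Flyvbjerg, and Z. Olami, Phys. Rev. Lett. **71**, 2737 (1993).

[4] B. Drossel, S. Clar, and F. Schwabl, Phys. Rev. Lett. **71**, 3739 (1993); X. Bressaud and N. Fournier, arXiv:0812.1099.

[5] B. Ráth and B. Tóth, arXiv:0808.2116. The independence of bonds given the ages appears for that model in E. Crane, B. Ráth, and D. Yeo, arXiv:1811.07981.

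[6] J. van den Berg and P. Nolin, arXiv:1810.08181 and arXiv:2210.05642.

[7] P. Grassberger, New J. Phys. **4**, 17 (2002); G. Pruessner and H. J. Jensen, Phys. Rev. E **65**, 056707 (2002).

[8] T. Lupu, Ann. Probab. **44**, 2117 (2016).

[9] W. Werner, arXiv:2002.11487.

[10] Z. Cai and J. Ding, arXiv:2406.02397, Theorem 1.1 ($3\le d\le6$), and arXiv:2307.04434 ($d\ge7$). The case $d=3$ was obtained independently by A. Drewitz, A. Prévost, and P.-F. Rodriguez.

[11] A. Drewitz, A. Prévost, and P.-F. Rodriguez, arXiv:2412.06772; Z. Cai and J. Ding, *Incipient infinite clusters and volume growth for Gaussian free fields and loop soups on metric graphs*, preprint. For $d\ge7$, see [10].

[12] P.-F. Rodriguez, J. Shi, and W. Zhang, arXiv:2611.05357.

[13] U. Wolff, Phys. Rev. Lett. **62**, 361 (1989); H. G. Evertz, M. Hasenbusch, M. Marcu, K. Pinn, and S. Solomon, Phys. Lett. B **254**, 185 (1991).

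[14] E. P. Bernard, W. Krauth, and D. B. Wilson, Phys. Rev. E **80**, 056704 (2009).

[15] Y. Le Jan, *Markov Paths, Loops and Fields*, Lecture Notes in Mathematics Vol. 2026 (Springer, 2011).

[16] T. Lupu and W. Werner, Probab. Theory Relat. Fields **171**, 775 (2018).

[17] N. Gladkov, *Percolation inequalities and decision trees*, arXiv:2408.08457.

[18] D. Brydges and T. Spencer, J. Math. Phys. **53**, 095216 (2012).

---

TABLE I. Exact exponents of the present model with linear rates, and the values reported in [2] for the Drossel–Schwabl rules. A dagger marks values that [2] inferred from scaling relations, and an asterisk marks a logarithmic correction. Our $\delta$ refers to the density $\rho$ of Eq. (4.8).

| $d$ | 3 | 4 | 5 | 6, 7, 8 |
|---|---|---|---|---|
| $\tau$ | 11/5 | 7/3 | 17/7 | 5/2 |
| $\tau$ [2] | 2.23(3) | 2.36(3) | 2.45(3) | 2.50(3) |
| $\lambda$ | 5/4 | 3/2 | 7/4 | 2 |
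| $\lambda$ [2] | 1.30(6) | 1.56(8)† | 1.82(10)† | 2.01(12)† |
| $\mu$ | 5/2 | 3 | 7/2 | 4 |
| $\mu$ [2] | 2.51(3) | 3.0 | 3.2(2) | – |
| $\nu$ | 1/2 | 1/2 | 1/2 | 1/2 |
| $\nu$ [2] | 0.52(3)† | 0.53(3)† | 0.57(7)† | – |
| $1/\delta$ | 1/2 | $1^*$ | 1 | 1 |
| $1/\delta$ [2] | 0.55(12) | – | – | – |
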